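\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sp}{\operatorname{Sp}}

\begin{document}

\title{Jumps of the singularity spectrum\\ and a converse to the semicontinuity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how the spectrum of an isolated hypersurface singularity can jump in a deformation. By the work of Varchenko and Steenbrink, the number of spectral numbers in a half-open interval of length one is upper semicontinuous. We prove the converse: a bounded finite union of intervals which has this property in all dimensions is, on the positive rationals, a disjoint union of open or half-open intervals of length one. We obtain this, and its analogue for step functions with arbitrary real values, by constructing deformations whose jumps are prescribed at finitely many places.
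\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the spectrum of an isolated hypersurface singularity $f:(\C^n,0)\to(\C,0)$. It is a collection of $\mu$ rational numbers in $(0,n)$, where $\mu$ is the Milnor number. Steenbrink \cite{St1} defined it by means of the mixed Hodge structure on the cohomology of the Milnor fibre, and by Varchenko \cite{Va1} it can also be read off from the Brieskorn lattice. The spectrum is constant in $\mu$-constant families. In other families it jumps, and the rules governing these jumps are among the strongest known obstructions to the adjacency of singularities.

The first such rule was conjectured by Arnold \cite{Ar}. Following Varchenko \cite{Va2}, one calls $S\subset\R$ a \emph{semicontinuity set} if, in every deformation, the original singularity has at least as many spectral numbers in $S$ as the singular points of a nearby fibre have together. Varchenko conjectured that open intervals of length one are semicontinuity sets. He proved the inequality for deformations of low weight of quasihomogeneous singularities, and deduced his bound for the number of singular points of a projective hypersurface. Steenbrink \cite{St2} proved it for half-open intervals of length one and arbitrary deformations. There are versions for complete intersections \cite{ES} and for the spectrum at infinity \cite{NS}, and topological proofs for curves and modulo $2$ (\cite{BN}, \cite{BNR}). A recent application to nodal deformations is given in \cite{Kl}.

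All of these results concern intervals of length one. This leaves the question whether there are other semicontinuity sets. Any new one would give new obstructions to adjacencies, and possibly better bounds for singular hypersurfaces. To our knowledge the question has not been answered before. There are plausible candidates. For instance, for $0<u<\frac12$ the interval $(u,2u]$ satisfies the required inequality whenever a convenient Newton non-degenerate singularity is deformed to a single singularity of the same kind (subsection \ref{subsecDoubling}).

We show that, among bounded finite unions of intervals, there are no others. The simplest form of the result is as follows. A set
$$
S=(c_1,d_1]\cup\ldots\cup(c_l,d_l],\qquad 0<c_1<d_1<c_2<\ldots<d_l<\infty,
$$
is a semicontinuity set in all dimensions if and only if every length $d_i-c_i$ is an integer. The general form allows any choice of end points and arbitrary real weights. It says that every semicontinuous step function which vanishes near $+\infty$ is a combination, with non-negative coefficients, of the intervals considered by Varchenko and Steenbrink.

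For the proof we need deformations for which, among finitely many given inequalities of Steenbrink, a chosen one is strict and the others are equalities. They are built from two pieces. The first is a deformation by one monomial lying just below a facet of a Newton polyhedron. Its jumps are described by a sum of fractional parts, of the kind which gives the Hodge numbers of hypergeometric local systems in the work of Corti and Golyshev \cite{CG}. Such sums can be controlled by Diophantine approximation, with one exception: a jump at a small number $\alpha$ forces jumps related to $2\alpha,3\alpha,\ldots$ The second piece removes this obstacle. It is a sum of plane branches with two Puiseux pairs, added in new variables, which moves the wanted jump to the chosen place and moves the forced ones away from the given places. Adding an auxiliary singularity in order to move intervals is a device from the proofs in \cite{Va2} and \cite{St2}, where it is a power of one variable.

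The scope of the result is limited in two ways. First, the number of variables is not fixed, and sets which are unbounded above are not treated. Second, we do not address Varchenko's conjecture on open intervals, and we do not use it. Our theorem says that the list of bounded finite unions of intervals which this conjecture predicts cannot be enlarged.

The paper is organized as follows. Section \ref{secBasics} contains the definitions and the known results which we use. In section \ref{secMain} we state the classification and reduce it to an existence theorem for deformations. Sections \ref{secPyramid} and \ref{secJumps} construct the first piece of these deformations. Section \ref{secBranches} constructs the second piece and completes the proof. Section \ref{secExamples} gives examples and an application to projective hypersurfaces.

\vspace*{0.4cm}

\noindent\textbf{Terminology and Notations:}
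For $y\in\R/\Z$ we write $\{y\}$ for its representative in $[0,1)$, $\langle y\rangle$ for its representative in $(0,1]$, and $\|y\|$ for its distance from $0$. A real number and its class in $\R/\Z$ are often denoted by the same letter. A character of an abelian group is a homomorphism to $\R/\Z$. The indicator function of $S\subset\R$ is $\one_S$. For a finite sum $\Delta=\sum_\alpha n_\alpha T^\alpha$ and a function $w:\R\to\R$ we put $\Delta(w)=\sum_\alpha n_\alpha w(\alpha)$ and $\Delta(S)=\Delta(\one_S)$.

\section{Definition and basic properties of semicontinuity sets}
\label{secBasics}

We write the spectrum of an isolated singularity $f:(\C^n,0)\to(\C,0)$ as $\Sp(f)=\sum_{i=1}^\mu T^{\alpha_i}$, with the normalization $\Sp(x_1^2+\ldots+x_n^2)=T^{n/2}$. The $\alpha_i$ are rational, lie in $(0,n)$ and are symmetric about $n/2$. They exceed the spectral numbers of \cite{St2} by $1$.

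\begin{definition}
\begin{enumerate}
\item
A deformation is a holomorphic one-parameter family $f_t$ such that $f_0:(\C^n,0)\to(\C,0)$ has an isolated singularity. Let $x_1(t),\ldots,x_l(t)$ be the singular points of $\{f_t=0\}$ which tend to $0$ with $t$. The defect of the deformation is
$$
\Delta=\Sp(f_0)-\sum_{i=1}^l\Sp(f_t,x_i(t)),\qquad 0<|t|\ll1 .
$$
For $b\in\R$ we put
$$
K^+(b)=\Delta\big((b-1,b]\big),\qquad K^-(b)=\Delta\big([b-1,b)\big).
$$
\item
A function $w:\R\to\R$ is called semicontinuous (for the spectrum) if $\Delta(w)\geq0$ for all deformations in any number of variables. A set $S$ is a semicontinuity set if $\one_S$ is semicontinuous.
\item
A step function is a function $\R\to\R$ which is locally constant outside a finite set. A window is an interval of one of the forms $(b-1,b]$, $[b-1,b)$, $(b-1,b)$.
\end{enumerate}
\end{definition}

Only the restriction of $w$ to $\Q_{>0}$ matters in part 2. For the same reason, $K^\pm(b)=0$ for $b\leq0$. We will use the following known results.

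\begin{theorem}\label{theoKnown}
\begin{enumerate}
\item
\textup{(\cite{St2})} For every deformation and every $b$ one has $K^+(b)\geq0$, and hence by symmetry $K^-(b)\geq0$.
\item
\textup{(\cite{Va1}, \cite{SS})} For singularities in disjoint sets of variables, $\Sp(f+g)=\Sp(f)\cdot\Sp(g)$.
\item
\textup{(\cite{Ko}, \cite{St1}, \cite{Sa1})} Let $f$ be convenient and Newton non-degenerate. Let $\nu:\R_{\geq0}^n\to\R$ be its Newton function, which is homogeneous of degree one and equal to $1$ on the compact faces of the Newton polyhedron. Then $f$ has an isolated singularity, and
\begin{equation}\label{eqNewton}
\Sp(f)=\sum_{I\subset\{1,\ldots,n\}}(-1)^{n-|I|}(1-T)^{|I|}\sum_{c\in\Z_{\geq0}^I}T^{\nu(c)} .
\end{equation}
\item
\textup{(a special case of \cite{Sa2})} Let $Q,R,W$ be distinct odd primes with $W>2QR$. The plane branch $t\mapsto(t^{2R},\,t^{QR}+t^{W-QR})$ has the following spectral numbers, each with multiplicity one:
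\begin{equation}\label{eqBranch}
\theta(i,\rho)=\frac1R\Big(\frac12+\frac iQ+\rho\Big)
\quad\textup{and}\quad 2-\theta(i,\rho)
\qquad\Big(0<i<\frac Q2,\ 0\leq\rho<R\Big),
\end{equation}
and $\frac iR+\frac{i'}W$ for $0<i<R$, $0<i'<W$.
\end{enumerate}
\end{theorem}

If $f_t$ is a deformation and $g$ is an isolated singularity in new variables, then the relevant singular points of $\{f_t+g=0\}$ are the points $(x_i(t),0)$. So part 2 gives
\begin{equation}\label{eqTS}
K^\pm_{f_t+g}(b)=\sum_{\beta'}K^\pm_{f_t}(b-\beta'),
\end{equation}
where $\beta'$ runs through the spectral numbers of $g$, with multiplicities.

\section{The classification and test deformations}
\label{secMain}

The main result of the paper is the following.

\begin{theorem}\label{theoMain}
Let $w$ be a semicontinuous step function which vanishes near $+\infty$. Then on $\Q_{>0}$ it is a finite linear combination, with non-negative coefficients, of indicator functions of windows. The end points of the windows can be chosen congruent modulo $\Z$ to discontinuities of $w$. If $w$ has integer values, the coefficients can be chosen to be integers.
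\end{theorem}

\begin{corollary}\label{corSets}
\begin{enumerate}
\item
Let $0\leq c_1<d_1<c_2<\ldots<d_l$ be real numbers. The set $\bigcup_i(c_i,d_i]$ is a semicontinuity set if and only if $d_i-c_i\in\Z$ for all $i$ with $c_i>0$. The same holds for $\bigcup_i[c_i,d_i)$.
\item
Let $S\subset\R_{>0}$ be a finite union of bounded intervals with rational end points, where single points are allowed. If $S$ is a semicontinuity set, then every connected component $I$ of $S$ with $\inf I>0$ has integer length and is not closed.
\end{enumerate}
\end{corollary}

Both statements will be deduced from the next theorem, whose proof occupies sections \ref{secPyramid} to \ref{secBranches}.

\begin{definition}
A pair $(b_+,b_-)$ of positive real numbers is called a test pair if $b_+=b_-$, or if both numbers are rational, $b_+-b_-\in\Z$ and $b_-\leq b_++1$.
\end{definition}

\begin{theorem}\label{theoTest}
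Let $B\subset\R_{>0}$ be finite, and let $(b_+,b_-)$ be a test pair with $b_\pm\in B$. Then there is a deformation such that for all $b\in B$
$$
K^+(b)=\begin{cases}1&\textup{if }b=b_+,\\0&\textup{otherwise,}\end{cases}
\qquad\qquad
K^-(b)=\begin{cases}1&\textup{if }b=b_-,\\0&\textup{otherwise.}\end{cases}
$$
\end{theorem}

\begin{proof}[Proof of theorem \ref{theoMain}]
All identities in this proof are identities of functions on $\R_{>0}$. The function $w$ is a finite linear combination of functions $\one_{(0,b]}$ and $\one_{(0,b)}$, where $b>0$ is a discontinuity of $w$. Cutting these intervals into pieces of length one, starting from the right, we get
\begin{equation}\label{eqExpansion}
w=\sum_{b>0}\big(c^+(b)\,\one_{(b-1,b]}+c^-(b)\,\one_{[b-1,b)}\big).
\end{equation}
Here $c^\pm$ have finite support, and they have integer values if $w$ has. For every deformation,
$$
\Delta(w)=\sum_b\big(c^+(b)K^+(b)+c^-(b)K^-(b)\big).
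$$
Apply theorem \ref{theoTest} with a set $B$ which contains the supports of $c^\pm$. This yields
\begin{equation}\label{eqIneq}
c^+(b_+)+c^-(b_-)\geq0\qquad\textup{for every test pair }(b_+,b_-).
\end{equation}

We split the sum \eqref{eqExpansion} according to the class of $b$ modulo $\Z$. If $b$ is irrational, the two windows with right end point $b$ contain the same rational numbers, and $c^+(b)+c^-(b)\geq0$. So these terms have the required form.

Now fix a rational class, and let $b,b'$ run through its positive elements. Put
$$
G(b)=\max\{-c^+(b')\mid b'\geq b-1\}.
$$
The function $G$ is non-increasing and vanishes for large $b$. By definition $c^+(b)+G(b+1)\geq0$, and by \eqref{eqIneq} we have $c^-(b)-G(b)\geq0$. From $\one_{(b-1,b)}=\one_{(0,b)}-\one_{(0,b-1]}$ it follows that
$$
\sum_b\big(G(b)-G(b+1)\big)\one_{(b-1,b)}=\sum_bG(b)\,\one_{[b-1,b)}-\sum_bG(b+1)\,\one_{(b-1,b]} .
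$$
Therefore the contribution of this class to \eqref{eqExpansion} is
$$
\sum_b\Big(\big(c^+(b)+G(b+1)\big)\one_{(b-1,b]}+\big(c^-(b)-G(b)\big)\one_{[b-1,b)}+\big(G(b)-G(b+1)\big)\one_{(b-1,b)}\Big).
$$
This is a finite sum with non-negative coefficients.
\end{proof}

\begin{proof}[Proof of corollary \ref{corSets}]
In part 1, a set which satisfies the condition agrees on $\R_{>0}$ with a disjoint union of half-open windows. So it is a semicontinuity set by theorem \ref{theoKnown}, part 1.

Conversely, by theorem \ref{theoMain} a semicontinuity set as in part 1 or 2 agrees on $\Q_{>0}$ with a finite disjoint union of windows. A component $I$ with $\inf I>0$ is then tiled by some number $L$ of complete windows, so it has length $L$. In part 2 all end points are rational. Each of the $L$ windows contains at most one of the $L+1$ points $\inf I,\inf I+1,\ldots,\sup I$. Hence $I$ is not closed.
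\end{proof}

\section{Attaching a pyramid to a Newton polyhedron}
\label{secPyramid}

In this section we compute $K^\pm$ for an explicit family of deformations in $n+1$ variables $x_0,\ldots,x_n$.

\begin{definition}\label{defAdmissible}
Let $n\geq1$ and $p\geq2$, and let $a_0,\ldots,a_n,d_1,\ldots,d_n$ be positive integers. Define $r,m\in\Z_{>0}^{n+1}$ by $r_0=p$, $m_0=1$ and
$$
p\,m_i=d_i+r_i,\qquad 1\leq r_i\leq p\qquad(1\leq i\leq n).
$$
Put
$$
A=a_1\cdots a_n,\qquad D=pA,\qquad \ell_0=A,\qquad \ell_i=d_iA/a_i\quad(1\leq i\leq n),
$$
$$
k=D-\sum_{i=0}^n\ell_i,\qquad \delta=1-\sum_{i=0}^n\frac{r_i}{a_i}.
$$
These data are called admissible if $a_1,\ldots,a_n$ are pairwise coprime, $\gcd(a_i,d_i)=1$ for $1\leq i\leq n$, and $0<k<\delta A/p$.
\end{definition}

To admissible data we attach the polynomials
\begin{equation}\label{eqFamily}
f_t=x_0^{a_0}+\ldots+x_n^{a_n}+x^r+t\,x^m
\end{equation}
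and two functions on $\R/\Z$,
\begin{equation}\label{eqHeights}
h^+(z)=\{Dz\}+\sum_{i=0}^n\langle-\ell_iz\rangle,\qquad
h^-(z)=\langle Dz\rangle+\sum_{i=0}^n\{-\ell_iz\}.
\end{equation}
Notice that $h^\pm(z)\equiv kz$ modulo $\Z$.

\begin{proposition}\label{propCount}
For admissible data, \eqref{eqFamily} is a deformation, and for all $u\in\R$
$$
K^\pm(u)=\#\{z\in\R/\Z\mid h^\pm(z)=u\}.
$$
\end{proposition}

\begin{proof}
\textbf{First part: the singular points.}
Admissibility implies $\delta>0$, so all $a_i\geq2$, and $0$ is a critical point of $f_t$. The monomials $x^r$ and $x^m$ involve all variables. At a point outside $(\C^*)^{n+1}$ we therefore have $x_i\partial_if_t=a_ix_i^{a_i}$ for all $i$, so $0$ is the only critical point there. In $(\C^*)^{n+1}$, the hypersurface $\{f_t=0\}$ is the fibre over $t$ of the function $-f_0/x^m$, which has finitely many critical values. Hence for small $t\neq0$ the origin is the only singular point of $\{f_t=0\}$.

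\medskip\noindent
\textbf{Second part: the Newton polyhedra.}
Let $\mathbf e_0,\ldots,\mathbf e_n$ be the standard basis of $\R^{n+1}$. Consider the linear forms
$$
\nu^{(j)}(c)=\sum_{i=0}^n\frac{c_i}{a_i}+\delta\,\frac{c_j}{r_j}\qquad(0\leq j\leq n).
$$
The form $\nu^{(j)}$ equals $1$ at $r$ and at $a_i\mathbf e_i$ for $i\neq j$. On the cone spanned by these vectors it is the smallest of the $n+1$ forms, and these cones cover the orthant. So the Newton function of $f_0$ is $\nu_0=\min_j\nu^{(j)}$, and there are $n+1$ compact facets. The facet $\sigma$ for $j=0$ has the vertices $v_0=r$ and $v_i=a_i\mathbf e_i$ ($1\leq i\leq n$).

The definition of $m$ gives
\begin{equation}\label{eqRelation}
m=\sum_{i=0}^n\lambda_iv_i,\qquad\lambda_i=\ell_i/D>0 .
\end{equation}
Thus $\nu^{(0)}(m)=1-\varepsilon$, where $\varepsilon=k/D$ satisfies $0<\varepsilon<\delta/p^2$. For $j\geq1$,
$$
\nu^{(j)}(m)=1-\varepsilon+\delta\Big(\frac{m_j}{r_j}-\frac1p\Big)=1-\varepsilon+\frac{\delta d_j}{p\,r_j}>1 .
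$$
So $m$ lies strictly below the hyperplane of $\sigma$ and strictly above the hyperplanes of all other facets. It follows that for $t\neq0$ the Newton polyhedron of $f_t$ is obtained by attaching the pyramid with base $\sigma$ and apex $m$. Its Newton function $\nu_t$ satisfies
\begin{equation}\label{eqNu}
\nu_t(c)=\nu_0(c)+\varepsilon\min_i\frac{s_i}{\lambda_i}\qquad\textup{for }c=\sum_is_iv_i\textup{ with all }s_i>0,
\end{equation}
and $\nu_t=\nu_0$ at all other points. In particular $\nu_t=\nu_0$ on the coordinate hyperplanes.

For both polyhedra, every compact face is a simplex with linearly independent vertices, and it contains no exponent of the polynomial except its vertices. Hence $f_0$ and $f_t$ are convenient and non-degenerate. Formula \eqref{eqNewton} gives
\begin{equation}\label{eqDefect}
\Delta=(1-T)^{n+1}\sum_{c\in\Z_{\geq0}^{n+1}}\big(T^{\nu_0(c)}-T^{\nu_t(c)}\big).
\end{equation}

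\medskip\noindent
\textbf{Third part: counting lattice points.}
Let $H(u)$ be the number of $c\in\Z_{\geq0}^{n+1}$ with $\nu_0(c)\leq u<\nu_t(c)$, and put $(\nabla H)(u)=H(u)-H(u-1)$. By \eqref{eqDefect} we have $\Delta((-\infty,u])=(\nabla^{n+1}H)(u)$, so that $K^+=\nabla^{n+2}H$. Consider the group
$$
\Lambda=\Big\{(\tau,y_0,\ldots,y_n)\in\R^{n+2}\ \Big|\ \tau m+\sum_iy_iv_i\in\Z^{n+1}\Big\}.
$$
Given $c$ and $u$, there is a unique way to write $c=\tau m+\sum_iy_iv_i$ with $\tau+\sum_iy_i=u$, namely with $\tau=(u-\nu^{(0)}(c))/\varepsilon$. By \eqref{eqNu}, the point $c$ is counted by $H(u)$ if and only if $\tau\geq0$ and all $y_i>0$. So $H(u)$ is the number of points of $\Lambda$ in $[0,\infty)\times(0,\infty)^{n+1}$ with coordinate sum $u$. As $\Lambda$ contains $\Z^{n+2}$, inclusion and exclusion show that $K^+(u)$ is the number of points of $\Lambda$ in $[0,1)\times(0,1]^{n+1}$ with coordinate sum $u$.

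The maximal minors of the matrix $(m,v_0,\ldots,v_n)$ are $\pm D,\pm\ell_0,\ldots,\pm\ell_n$. They have no common prime factor, because a prime which divides $\ell_0=A$ divides exactly one $a_i$ with $i\geq1$, and then does not divide $\ell_i$. So $\Lambda/\Z^{n+2}$ is a circle, and by \eqref{eqRelation} the map
$$
\R/\Z\longrightarrow\Lambda/\Z^{n+2},\qquad z\longmapsto(Dz,-\ell_0z,\ldots,-\ell_nz)
$$
is an isomorphism. This proves the formula for $K^+$.

For small $\eta>0$ we have $K^-(u)=K^+(u-k\eta)$ and $h^+(z-\eta)=h^-(z)-k\eta$. The solutions of $kz'\equiv u-k\eta$ are the points $z'=z-\eta$ with $kz\equiv u$. This gives the formula for $K^-$.
\end{proof}

\section{Deformations with prescribed jumps}
\label{secJumps}

We first show that, on a finitely generated subgroup of $\R/\Z$, almost all terms in \eqref{eqHeights} can be chosen freely.

\begin{lemma}\label{lemRealize}
Let $k\geq1$ and $p\geq2$. Let $\Gamma\subset\R/\Z$ be a finitely generated subgroup which contains $1/k$, and let $\Gamma_{\mathrm{tor}}$ be its torsion subgroup. Let $\chi_0,\ldots,\chi_N$ be characters of $\Gamma$, where $N\geq1$ and $\chi_0$ is injective on $\Gamma_{\mathrm{tor}}$. Then there are admissible data with $n=N+1$ and with the given $k$ and $p$ such that, for $0\leq i\leq N$, the character $z\mapsto-\ell_iz$ equals $\chi_i$ on $\Gamma_{\mathrm{tor}}$ and is as close to $\chi_i$ as we wish on a given finite subset of $\Gamma$.
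\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma_{\mathrm{tor}}\oplus\Z\xi_1\oplus\ldots\oplus\Z\xi_e$ with $\Gamma_{\mathrm{tor}}=\frac1M\Z/\Z$. Then $k$ divides $M$. On $\Gamma_{\mathrm{tor}}$, the character $\chi_i$ is multiplication by an integer $-c_i$, and $c_0$ is prime to $M$. For $1\leq i\leq N$ choose $d_i\geq1$ with $c_0d_i\equiv c_i\bmod M$.

Next choose $a_1,\ldots,a_N$ successively, with
$$
a_i\equiv1\mod Md_i\,a_1\cdots a_{i-1}.
$$
Put $L_0=a_1\cdots a_N$ and $L_i=d_iL_0/a_i$ for $1\leq i\leq N$. We take the $a_i$ so large that $\sum_{i=1}^N(p+d_i)/a_i<\frac14$ and that all ratios $L_i/L_{i-1}$ are very small. Then the curve
\begin{equation}\label{eqCurve}
\R/\Z\longrightarrow(\R/\Z)^{N+1},\qquad\vartheta\longmapsto(-L_0\vartheta,\ldots,-L_N\vartheta)
\end{equation}
passes as close as we wish to every point. Indeed, the coordinates can be adjusted in the order $N,N-1,\ldots,0$. Adjusting the $i$-th one moves $\vartheta$ by at most $1/L_i$, and so moves the $j$-th one, for $j>i$, by at most $L_j/L_i$.

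The integer $E=(p-1)L_0-\sum_{i=1}^NL_i$ is positive. It is prime to $L_0$, since $E\equiv-L_i\bmod a_i$. Also $L_0$ is prime to $M$. So the conditions
$$
a\equiv c_0\mod M,\qquad aE\equiv k\mod L_0
$$
define an arithmetic progression. For a large member $a$ of it, put
$$
a_{N+1}=a,\qquad d_{N+1}=(aE-k)/L_0,\qquad a_0=8p .
$$
Then $\ell_i=aL_i$ for $0\leq i\leq N$, and $D-\sum_{i=0}^{N+1}\ell_i=aE-d_{N+1}L_0=k$. A common divisor of $a$ and $d_{N+1}L_0$ divides $k$, and $a$ is prime to $k$. This gives the remaining coprimality conditions. For large $a$ we have $\delta\geq\frac12$ and $k<\delta A/p$. So the data are admissible.

By construction $\ell_i\equiv c_i\bmod M$ for $0\leq i\leq N$, which is the assertion on $\Gamma_{\mathrm{tor}}$. The numbers $1,\xi_1,\ldots,\xi_e$ are linearly independent over $\Q$. By Kronecker's theorem, the points $(a\xi_1,\ldots,a\xi_e)$ are dense in $(\R/\Z)^e$ when $a$ runs through any tail of the progression. So we can choose $a$ such that, for every $j$, the image of $a\xi_j$ under \eqref{eqCurve} is close to $(\chi_0(\xi_j),\ldots,\chi_N(\xi_j))$. This proves the last assertion.
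\end{proof}

The next proposition is theorem \ref{theoTest} under an additional hypothesis on multiples.

\begin{proposition}\label{propCore}
Let $(u_+,u_-)$ be a test pair with $\alpha=\min(u_+,u_-)<1$. Let $C$ and $J$ be positive integers with $J\geq2C/\alpha$. Let $Z\subset\R/\Z$ be a finite set which contains $\alpha$ and none of
$$
0,\ 2\alpha,\ 3\alpha,\ \ldots,\ J\alpha .
$$
Then there is a deformation such that, for all real $u\leq C$ whose class lies in $Z$, one has $K^\pm(u)=1$ if $u=u_\pm$ and $K^\pm(u)=0$ otherwise.
\end{proposition}

\begin{proof}
There are two kinds of test pairs:
\begin{enumerate}
\item[(a)] $(u_+,u_-)=(\alpha+s,\alpha)$ with an integer $s\geq0$;
\item[(b)] $(u_+,u_-)=(\alpha,\alpha+1)$. In this case we put $s=0$.
\end{enumerate}
If $\alpha$ is irrational, we are in case (a) with $s=0$.

\medskip\noindent
\textbf{First part: choice of the data.}
We choose an integer $k$, a point $z_0\in\R/\Z$ with $kz_0=\alpha$, and a large integer $o$.
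\begin{itemize}
\item
If $\alpha$ is rational, let $k$ be a large prime, let $z_0=\alpha/k$, and let $o$ be the order of $z_0$. Then $o$ is $k$ times the denominator of $\alpha$, and $1/k\in\Z z_0$.
\item
If $\alpha$ is irrational, let $k=1$ and $z_0=\alpha$. Let $o$ be larger than $2J$, and larger than $2|j|$ for all integers $j$ with $j\alpha\in Z$.
\end{itemize}
Put $N=\lceil\alpha o/2\rceil$. We take $o$ so large that
$$
N\geq8C|Z|\qquad\textup{and}\qquad(N+2)/o<\alpha .
$$
Let $\widetilde Z=\{z\in\R/\Z\mid kz\in Z\}$, and let $\Gamma$ be the group generated by $\widetilde Z$. It contains $1/k$. In both cases $\widetilde Z$ meets at most $|Z|$ cosets of $\Z z_0$.

There is a character $\chi_0$ of $\Gamma$ which is injective on $\Gamma_{\mathrm{tor}}$ and satisfies $\chi_0(z_0)=1/o$. For rational $\alpha$, take multiplication by a suitable unit on the cyclic group $\Gamma_{\mathrm{tor}}$ and extend it arbitrarily. For irrational $\alpha$, take the identity on $\Gamma_{\mathrm{tor}}$ and use that $z_0$ has infinite order.

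For every non-zero coset of $\Z z_0$ which meets $\widetilde Z$, choose a character $\psi$ of $\Gamma/\Z z_0$ which is non-zero on this coset. Replacing it by a multiple, we may assume that $\|\psi\|\geq\frac13$ there. Now define $\chi_1,\ldots,\chi_N$. For each of the chosen $\psi$, take $4C$ copies of $\chi_0$ and $4C$ copies of $\chi_0+\psi$, and let all remaining characters be $\chi_0$. Then $\chi_i(z_0)=1/o$ for $0\leq i\leq N$. Finally put $\chi_{N+1}=\ldots=\chi_{N+s}=0$.

Let $p=o-1$ in case (a) and $p=o$ in case (b). We apply lemma \ref{lemRealize} to $\chi_0,\ldots,\chi_{N+s}$, with a sufficiently good approximation on $\widetilde Z$. This gives admissible data with $n=N+s+1$.

\medskip\noindent
\textbf{Second part: the point $z_0$.}
Suppose that $\alpha$ is rational. Then $z_0$ is a torsion point, so in $\R/\Z$ we have exactly
$$
-\ell_iz_0=1/o\quad(0\leq i\leq N),\qquad-\ell_iz_0=0\quad(N<i\leq N+s),\qquad Dz_0=p\,\ell_0z_0=-p/o .
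$$
The last term $-\ell_nz_0$ is determined by the fact that all terms add up to $kz_0=\alpha$.

In case (a) we have $Dz_0=1/o$, and the last term is $\alpha-(N+2)/o\in(0,1)$. Hence $h^+(z_0)=\alpha+s$ and $h^-(z_0)=\alpha$. In case (b) we have $Dz_0=0$, and the last term is $\alpha-(N+1)/o\in(0,1)$. Hence $h^+(z_0)=\alpha$ and $h^-(z_0)=\alpha+1$.

If $\alpha$ is irrational, the $N+2$ terms other than the last one are close to $1/o$. So they are non-zero, their representatives in $(0,1)$ have a sum smaller than $\alpha$, and $h^\pm(z_0)=\alpha$. In all cases $h^\pm(z_0)=u_\pm$.

\medskip\noindent
\textbf{Third part: the other points.}
Let $z\in\widetilde Z$, $z\neq z_0$. We claim that $h^\pm(z)>C$. It is enough to show that $\sum_{i=1}^N\{-\ell_iz\}>C$.

If $z\notin\Z z_0$, then $\|\chi_0(z)\|+\|(\chi_0+\psi)(z)\|\geq\frac13$ for the character $\psi$ chosen for its coset. So $\sum_{i=1}^N\|\chi_i(z)\|\geq4C/3$. As $\{y\}\geq\|y\|$ and $\|\cdot\|$ is continuous, the claim follows.

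Let $z=jz_0$, where $0\leq j<o$ if $\alpha$ is rational. Then $j\neq1$ and $j\alpha=kz\in Z$, so $j\notin\{0,1,\ldots,J\}$. By the choice of $o$, this implies $\{j/o\}>J/o$. Therefore
$$
\sum_{i=1}^N\{\chi_i(z)\}=N\{j/o\}>\frac{NJ}o\geq\frac{\alpha J}2\geq C .
$$
The function $\{\cdot\}$ is continuous at $j/o\neq0$, so the claim follows again.

Finally, if $h^\pm(z)=u$, where $u\leq C$ has its class in $Z$, then $z\in\widetilde Z$, and hence $z=z_0$. Proposition \ref{propCount} now gives the result.
\end{proof}

\section{Sums of plane branches}
\label{secBranches}

The set $B$ in theorem \ref{theoTest} may contain multiples of $b_\pm$, so proposition \ref{propCore} does not apply directly. We need a singularity with a small spectral number $\beta$ such that no small spectral number is arithmetically related to $2\beta,\ldots,J\beta$.

\begin{proposition}\label{propBranches}
Let $q,C\geq1$ and $J\geq2$ be integers, and let $\eta>0$. There are an isolated singularity $g$ and a spectral number $\beta<\eta$ of $g$, of multiplicity one, with the following property. If $\beta'\leq C$ is a spectral number of $g$ and
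\begin{equation}\label{eqCongruence}
\beta'-j\beta\in\tfrac1q\Z\qquad\textup{for some }j\in\{0,1,\ldots,J\},
\end{equation}
then $j=1$ and $\beta'=\beta$.
\end{proposition}

\begin{proof}
Take an index set with $C(J-1)$ elements $s$, and assign a number $j_s\in\{2,\ldots,J\}$ to each of them so that every value occurs $C$ times. Choose odd primes $Q_s,R_s,W_s$, all distinct and none dividing $q$, such that
$$
Q_s>2J,\qquad\sum_s\frac1{R_s}<\eta,\qquad W_s>2Q_sR_s .
$$
Let $g_s$ be an equation of the corresponding branch in theorem \ref{theoKnown}, part 4, and write $\theta_s(i,\rho)$ for the numbers in \eqref{eqBranch}. They lie in $(0,1)$. Let $g=\sum_sg_s$, in disjoint pairs of variables. As $Q_s>2j_s$, there is an integer $i_s$ with
\begin{equation}\label{eqChoice}
Q_s/2<j_si_s<Q_s .
\end{equation}
In particular $0<i_s<Q_s/2$. Put $\beta_s=\theta_s(i_s,0)<1/R_s$ and $\beta=\sum_s\beta_s<\eta$.

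Suppose that $\beta'=\sum_s\beta'_s\leq C$ satisfies \eqref{eqCongruence}, where $\beta'_s$ is a spectral number of $g_s$. The primes $Q_s,R_s,W_s$ do not divide $q$, and they do not occur in the denominators of the terms with index different from $s$. Hence none of them divides the denominator of $\beta'_s-j\beta_s$.

The prime $W_s$ shows that $\beta'_s$ is one of the numbers in \eqref{eqBranch}. The prime $Q_s$ then leaves two possibilities, each with $0<i<Q_s/2$:
\begin{enumerate}
\item[(i)] $\beta'_s=\theta_s(i,\rho)$ and $i\equiv j\,i_s\bmod Q_s$;
\item[(ii)] $\beta'_s=2-\theta_s(i,\rho)>1$ and $i\equiv-j\,i_s\bmod Q_s$.
\end{enumerate}
For $j=0$ both are impossible. For $j\geq2$, inequality \eqref{eqChoice} excludes (i) for the $C$ indices with $j_s=j$. Then $\beta'>C$, a contradiction.

So $j=1$. Now (ii) is impossible, and (i) gives $i=i_s$, that is, $\beta'_s-\beta_s=\rho/R_s$. The prime $R_s$ forces $\rho=0$. Thus $\beta'_s=\beta_s$ for all $s$. This shows that $\beta'=\beta$, and also that $\beta$ has multiplicity one.
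\end{proof}

\begin{proof}[Proof of theorem \ref{theoTest}]
Put $\gamma=\min(b_+,b_-)$. By \eqref{eqTS}, adding $l$ squares of new variables shifts $K^\pm$ by $l/2$. Moreover $K^\pm$ vanish on $\R_{\leq0}$. So we may replace $B$ by $(B-\frac l2)\cap\R_{>0}$ and $b_\pm$ by $b_\pm-\frac l2$, and assume that $0<\gamma\leq\frac12$.

Choose integers $C\geq\max B$ and $J\geq4C/\gamma$. Let $q$ be a common denominator of those numbers $b-j\gamma$, for $b\in B$ and $0\leq j\leq J$, which are rational. Take $g$ and $\beta<\gamma/2$ from proposition \ref{propBranches}. Put $\alpha=\gamma-\beta$. Then $\alpha>\gamma/2$, so $J\geq2C/\alpha$. Let
$$
Z=\{b-\beta'\bmod\Z\mid b\in B,\ \beta'\leq C\textup{ a spectral number of }g\}.
$$
This set contains $\alpha$.

Suppose that $b-\beta'\equiv j\alpha$ modulo $\Z$, with $b,\beta'$ as above and $0\leq j\leq J$. Then $b-j\gamma\equiv\beta'-j\beta$. The right hand side is rational, so both sides lie in $\frac1q\Z$. By proposition \ref{propBranches} we conclude:
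\begin{equation}\label{eqKey}
b-\beta'\equiv j\alpha\ \textup{ and }\ 0\leq j\leq J\quad\Longrightarrow\quad j=1\ \textup{ and }\ \beta'=\beta .
\end{equation}
In particular, $Z$ contains none of $0,2\alpha,\ldots,J\alpha$. As $\beta$ is rational, $(b_+-\beta,b_--\beta)$ is a test pair with minimum $\alpha$. Let $f_t$ be the deformation given by proposition \ref{propCore} for this pair and for $Z$.

For $b\in B$ we compute $K^\pm_{f_t+g}(b)$ by \eqref{eqTS}. The terms with $\beta'>C$ vanish, because then $b-\beta'<0$. A term with $\beta'\leq C$ equals $1$ if $b-\beta'=b_\pm-\beta$, and it vanishes otherwise. Since $b_\pm-\beta\equiv\alpha$, the first case occurs by \eqref{eqKey} exactly when $\beta'=\beta$ and $b=b_\pm$. As $\beta$ has multiplicity one, the deformation $f_t+g$ has the required properties.
\end{proof}

\section{Examples and Applications}
\label{secExamples}

\subsection{A small pyramid}

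The data $n=1$, $p=2$, $a_0=9$, $a_1=4$, $d_1=3$ are admissible. They give $(D,\ell_0,\ell_1)=(8,4,3)$, $k=1$ and
$$
f_t=x_0^9+x_1^4+x_0^2x_1+t\,x_0x_1^2 .
$$
This is the adjacency from $D_5$, with spectrum $\frac58,\frac78,1,\frac98,\frac{11}8$, to $D_4$, with spectrum $\frac23,1,1,\frac43$. One finds $h^+(\frac58)=\frac58$ and $h^-(\frac58)=\frac{13}8$. In agreement with proposition \ref{propCount}, the defect is $1-0$ on $(-\frac38,\frac58]$ and $5-4$ on $[\frac58,\frac{13}8)$. So this deformation realizes the test pair $(\frac58,\frac{13}8)$ for sets $B\subset\frac58+\Z$.

\subsection{The intervals $(u,2u]$}
\label{subsecDoubling}

This example shows why section \ref{secBranches} is needed. Consider a deformation such that $f_0$ and $f_t$ are convenient and non-degenerate at $0$, and such that $\{f_t=0\}$ has no other singular point near $0$. Then $\nu_0\leq\nu_t$. For $u<1$, formula \eqref{eqNewton} gives
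$$
\Delta\big((0,u]\big)=\#\{c\in\Z_{>0}^n\mid\nu_0(c)\leq u<\nu_t(c)\}.
$$
The map $c\mapsto2c$ embeds the set for $u$ into the set for $2u$. Hence $\Delta((u,2u])\geq0$ for all $0<u<\frac12$ and all deformations of this kind, in any dimension. Nevertheless, by corollary \ref{corSets} none of these intervals is a semicontinuity set.

For one value of $u$ this can be seen directly. Orevkov \cite{Or} constructed a rational plane curve $F(x,y,z)=0$ of degree $8$ whose only singularity is a cusp with the single Puiseux pair $(3,22)$. Choose the line $z=0$ transversal to it and put $f_t=F(x,y,t)$. The interval $(0.31,\,0.62]$ contains five spectral numbers of the ordinary eightfold point $f_0$, namely $\frac38$ twice and $\frac12$ three times. It contains six spectral numbers of the cusp, namely $\frac13+\frac j{22}$ for $1\leq j\leq6$.

\subsection{Applications}

Let $X\subset\mathbb P^n$ be a hypersurface of degree $d$ with isolated singularities $g_1,\ldots,g_l$, and put
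\begin{equation}\label{eqProjective}
\Delta=\Sp(x_1^d+\ldots+x_n^d)-\sum_i\Sp(g_i).
\end{equation}
This is the defect of a deformation of low weight, and Varchenko's bound \cite{Va2} says that $\Delta$ is non-negative on every open window. Any further semicontinuous function would give a further necessary condition for the existence of $X$. The next statement says that step functions vanishing near $+\infty$ give nothing new.

\begin{corollary}
Let $g_1,\ldots,g_l$ be any isolated singularities in $n$ variables such that \eqref{eqProjective} is non-negative on every open window. Then $\Delta(w)\geq0$ for every semicontinuous step function $w$ which vanishes near $+\infty$.
\end{corollary}

\begin{proof}
The support of $\Delta$ is a finite subset of $\Q_{>0}$. A half-open window meets it in the same points as a slightly shifted open window. So $\Delta$ is non-negative on all windows, and theorem \ref{theoMain} applies.
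\end{proof}

\noindent\textbf{Remarks:}
The number of variables in our test deformations is very large, and we have not tried to reduce it. It cannot be bounded independently of the set. Indeed, in $n$ variables an interval $(c,d]$ with $d\geq n$ counts the same spectral numbers as the half-line $(c,\infty)$, so it satisfies the semicontinuity inequality whatever its length is. It would be interesting to describe the semicontinuity sets for a fixed $n$.

The test deformations are controlled only at finitely many places below a given bound. For this reason they do not decide which sets unbounded above are semicontinuity sets, nor which continuous functions are semicontinuous for the spectrum. We leave these questions open.

\end{document}
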